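# Rigidity without self-duality or braiding: tortile structures of homotopy surface theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brightwell and Turner proved that a self-dual $\mathcal S_X$-structure gives a tortile category. We replace self-duality by a necessary and sufficient numerical condition on the sphere, and we determine exactly when the category is rigid. With no hypothesis at all, every cell of the category either has zero product or is a rigid monoidal category. The main tool is a rigidity theorem that needs no braiding. It implies that every weakly fusion category is a fusion category.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic. An $\mathcal S_X$-structure [BT, Definition 2.1] is a monoidal 2-functor $F$ from circles, surfaces and mapping classes over a based space $X$ to idempotent complete $k$-additive categories. As in [BT], we consider two cases.

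* **(a)** $X=K(\pi,1)$ and $\mathcal A=\bigoplus_{\alpha\in\pi}\mathcal A_\alpha$. This is a balanced $\pi$-category, with crossing $\varphi$ and twist $\theta$.
* **(b)** $X$ is arbitrary and $\mathcal A=\mathcal A_1$. This is a balanced category with a $\pi_2X$-action $\rho$. We regard the grading group as trivial.

These structures exist for every $F$, and each $\mathcal A_\alpha$ is finite semisimple [BT, Theorem 3.1]. Call $\mathcal A$ *tortile* if its structure extends to a lax tortile $\pi$-category in case (a), or to a tortile category with lax $\pi_2X$-action in case (b) [BT, Definitions A.6, A.8]. In both cases we include the usual axiom $(\theta_U)^*=\theta_{U^*}$ on $\mathcal A_1$.

### Previous results

The main theorem of [BT] (Theorem 4.1) says that $\mathcal A$ is tortile if $F$ is lax self dual with respect to hom. This hypothesis requires coherent adjunctions between the functors of all surfaces and those of their reflections. The strongest later results I know are the following.

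* Etingof and Penneys [EP, Theorem 1.1, Corollaries 1.3, 1.4] prove that non-negligible objects of moderate growth in a *braided* category are rigid. Hence the category of a normalised modular functor in the sense of [BK] is modular.
* McRae [M, Corollary 1.2] proves rigidity for locally finite abelian pivotal *braided* r-categories with simple unit and finitely many simple objects.
* Deshpande and Mukhopadhyay [DM, Theorem 1.6] prove that a weakly fusion category graded by a finite group is rigid if its neutral component is. Here *weakly fusion* means finite semisimple with simple unit and with $\dim\operatorname{Hom}(\mathbf 1,S\otimes T)=\delta_{T,S^*}$ for some permutation $*$ of the simple objects.

Together, [EP] and [DM] make $\mathcal A$ rigid when $\pi$ is finite, $\mathbf 1$ is simple and $F(S^2)\neq0$. See also [BW] for an abstract classification of modular functors, and [MW, Theorem 8.11] for a rigidity statement about open modular functors.

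### New results

Write $\mathbf 1=\mathbf 1_1\oplus\dots\oplus\mathbf 1_r$ with simple summands. Then $\mathcal A_1$ is the direct sum of the braided categories $\mathcal B_i=\mathbf 1_i\otimes\mathcal A_1$. The disc with one input gives a functor $\varepsilon\colon\mathcal A_1\to\mathrm{Vect}$. It is represented by an object $K=K_1\oplus\dots\oplus K_r$ with $K_i\in\mathcal B_i$ simple (§4). The value on the constantly mapped sphere is $F(S^2)=\varepsilon(\mathbf 1)$.

**Theorem A.** *Let $F$ be any $\mathcal S_X$-structure.*

1. *$\mathcal A$ is rigid if and only if $K_i\otimes K_i\ne0$ for all $i$, if and only if $K$ is invertible.*
2. *If $K_i\otimes K_i\neq0$, then $\mathcal B_i$ is a nondegenerate braided fusion category: its only transparent simple object is $\mathbf 1_i$.*
3. *We have $\dim F(S^2)\le r$, and $\mathcal A$ is tortile if and only if equality holds.*

In particular, **if $\mathbf 1$ is simple, then $\mathcal A$ is tortile if and only if $F(S^2)\neq0$**. Self-duality, applied to the disc alone, gives $\varepsilon\cong\operatorname{Hom}(\mathbf 1,-)$ and so $\dim F(S^2)=r$. Thus Theorem A contains [BT, Theorem 4.1].

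The next result applies even when rigidity fails. For simple objects write $S\le T$ if $T$ is a summand of some $S\otimes W$. The equivalence classes of this preorder are the *cells*. For a cell $\Gamma$, let $\mathcal A_\Gamma$ be its additive span. Give it the truncated product $U\circ V$, the part of $U\otimes V$ lying in $\mathcal A_\Gamma$. This construction goes back to Lusztig [L].

**Theorem B.** *Let $F$ be any $\mathcal S_X$-structure.*

1. *For each cell $\Gamma$, either $\circ$ is identically zero, or $\mathcal A_\Gamma$ has a simple unit object and is rigid. In the second case $\mathcal A_\Gamma\cap\mathcal A_1$ is a braided fusion category.*
2. *Let $\Sigma$ be a closed connected surface of genus at least two, mapped constantly to $X$. In the factorisation of $F(\Sigma)$ along a pants decomposition, every nonzero summand has all its labels in a single one of these braided fusion categories.*

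Both theorems rest on an algebraic result. *Finite* means equivalent to the category of finite-dimensional modules over a finite-dimensional $k$-algebra.

**Theorem C.**

1. *Let $\mathcal C$ be a finite abelian monoidal category with biexact tensor product and simple unit. Then $\mathcal C$ is rigid if and only if, for every simple $S$, the unit is a composition factor of some $S\otimes W$.*
2. *Let $\mathcal C$ be a monoidal category graded by an arbitrary group, with finite semisimple components. Then $\mathcal C$ is rigid if and only if, for every simple $S$, some $S\otimes W$ has a simple summand in common with $\mathbf 1$.*

No braiding, pivotal structure or weak duality is assumed. In particular, **every weakly fusion category is rigid**. This answers the question recorded in [BDSV, footnote 7], whose braided case was settled in [EP]. Kuperberg's example, cited in that footnote, shows that finiteness is needed.

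Finally, §7 constructs a semisimple modular functor, defined in all genera, for which $K\otimes K=0$.

## 2. Proof of Theorem C

All categories and functors are $k$-linear, and associators are suppressed. A *semigroup category* is a monoidal category without the requirement of a unit.

### A maximum principle

Let $\mathcal C\ne0$ be a finite abelian semigroup category with biexact product. Call it *transitive* if, for all simple $S,T$, the object $T$ is a composition factor of some $S\otimes W$. Assume this.

We recall the Frobenius–Perron dimension (compare [EGNO, §3.3]). Let $Z$ be the sum of the simple objects. Right multiplication by $[Z]$ on the real Grothendieck ring has a strictly positive matrix. Its Perron–Frobenius eigenspace is spanned by an element $R$ with positive coefficients. Left multiplications preserve this eigenspace, so
$$[U]\,R=d(U)\,R$$
for a function $d$ that is multiplicative, and additive on exact sequences. Since $S\otimes Z\neq 0$ for simple $S$, we have $d(U)>0$ for all $U\neq0$. In particular $U\otimes-$ is faithful for $U\ne0$.

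**Lemma 1.** *Let $f$ be a real function on isomorphism classes with $f(0)=0$. Suppose that $f(Y)\le f(Y')+f(Y'')$ for every exact sequence $0\to Y'\to Y\to Y''\to0$, and that*
$$f(Y\otimes W)\ge f(Y)\,d(W)\quad\text{for all }Y,W.$$
*Suppose also that either $\mathcal C$ has a simple unit, or $\mathcal C$ is semisimple and $f$ is additive. Then $f$ is a constant multiple of $d$.*

*Proof.* Let $m$ be the maximum of $f(S)/d(S)$ over simple $S$. Then $f\le md$ by subadditivity. Call $Y$ *extremal* if $f(Y)=md(Y)$.

Subobjects and quotients of an extremal object $Y$ are extremal, and so is $Y\otimes W$. Some simple object is extremal, so by transitivity all simple objects are. In the first case $\mathbf 1$ is extremal, hence so is every $W\cong\mathbf 1\otimes W$. In the second case additivity finishes the proof. ∎

Maximising such a ratio is a classical device. Skryabin [Sk] uses a related one to prove projectivity over comodule algebras.

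### Internal homs

Suppose $U\otimes-$ has a right adjoint $[U,-]$, with unit $\eta$ and counit $\mathrm{ev}$. This holds for every $U$ in the categories just considered, because an exact functor between finite categories has a right adjoint. In Theorem C(2) it holds degree by degree. Let
$$\mu^U_{Y,W}\colon[U,Y]\otimes W\to[U,Y\otimes W]$$
be adjoint to $\mathrm{ev}_Y\otimes W$. It is natural in all variables. Identify $[U\otimes V,Y]$ with $[V,[U,Y]]$. Taking adjoints verifies the identities

$$\mu^U_{Y,W\otimes W'}=\mu^U_{Y\otimes W,W'}\,(\mu^U_{Y,W}\otimes W'),\tag{1}$$

$$\mu^{U\otimes V}_{Y,W}=[V,\mu^U_{Y,W}]\;\mu^V_{[U,Y],W},\tag{2}$$

$$\mu^U_{U\otimes Y,W}\,(\eta_Y\otimes W)=\eta_{Y\otimes W}.\tag{3}$$

The next lemma is standard.

**Lemma 2.** *In a monoidal category:*

*(i) If $\mu^U_{\mathbf 1,U}$ is invertible, then $U^*=[U,\mathbf 1]$ is a dual of $U$, with evaluation $\mathrm{ev}\colon U\otimes U^*\to\mathbf 1$.*

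*(ii) If $W$ has both duals, then every $\mu^U_{Y,W}$ is invertible.*

*Proof.* (i) Put $b=(\mu^U_{\mathbf 1,U})^{-1}\eta_{\mathbf 1}\colon\mathbf 1\to U^*\otimes U$. The zigzag $(\mathrm{ev}\otimes U)(U\otimes b)$ is adjoint to $\eta_{\mathbf 1}$, so it is the identity. The other zigzag $z\in\operatorname{End}(U^*)$ then satisfies $\mathrm{ev}\,(U\otimes z)=\mathrm{ev}$, so $z=\mathrm{id}$.

(ii) Choose the dual $W'$ for which $-\otimes W'$ is left adjoint to $-\otimes W$. Then $\operatorname{Hom}(T,\mu^U_{Y,W})$ is the composite bijection
$$\operatorname{Hom}(T,[U,Y]\otimes W)\cong\operatorname{Hom}(U\otimes T\otimes W',Y)\cong\operatorname{Hom}(T,[U,Y\otimes W]).\qquad∎$$

### Proof of Theorem C(1)

In both parts of the theorem, necessity holds because the evaluation of a simple object is nonzero.

Assume the condition in (1). Then $\mathcal C$ is transitive: if $\mathbf 1$ occurs in $S\otimes W$, then $T$ occurs in $S\otimes W\otimes T$. Fix $U$ and write $\mu=\mu^U$.

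*Every $\mu_{Y,W}$ is a monomorphism.* Fix $Y$ and put $f(W)=d(\ker\mu_{Y,W})$. The source and target of $\mu_{Y,W}$ are left exact in $W$. Hence so is the kernel, and $f$ is subadditive. By (1) and exactness of the product,
$$(\ker\mu_{Y,W})\otimes W'\subseteq\ker\mu_{Y,W\otimes W'}.$$
So $f(W\otimes W')\ge f(W)d(W')$. By Lemma 1, $f$ is a multiple of $d$. But $f(\mathbf 1)=0$, so $f=0$.

*Every $\mu_{Y,W}$ is an isomorphism.* Put $g(Y)=d([U,Y])$. It is subadditive because $[U,-]$ is left exact. The previous step gives $g(Y\otimes W)\ge g(Y)d(W)$. By Lemma 1, $g$ is a multiple of $d$. The source and target of the monomorphism $\mu_{Y,W}$ therefore have the same dimension, so it is invertible.

By Lemma 2(i), every object has a dual on one side. For simple $S$, the coevaluation shows that $\mathbf 1$ occurs in $S^*\otimes S$. So the hypothesis also holds for the reversed product, which gives duals on the other side. ∎

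### Proof of Theorem C(2)

In semisimple categories we write $S\subset U$ if $S$ is a summand of $U$.

As usual [EGNO, §4.3], $\mathbf 1=\bigoplus\mathbf 1_i$ with distinct simple objects satisfying $\mathbf 1_i\otimes\mathbf 1_j\cong\delta_{ij}\mathbf 1_i$. Each simple $S$ has a unique *type* $(i,j)$ with $S\cong\mathbf 1_i\otimes S\otimes\mathbf 1_j$. By hypothesis there is a simple $S'$ with $\mathbf 1_i\subset S\otimes S'$. It has type $(j,i)$ and degree inverse to that of $S$. Likewise there is $S''$ with $\mathbf 1_j\subset S'\otimes S''$.

By part (1), each corner $\mathbf 1_i\otimes\mathcal C_1\otimes\mathbf 1_i$ of the neutral component is rigid. Its objects have both duals in $\mathcal C$, since $\mathbf 1_i$ is a summand of $\mathbf 1$. In particular $S\otimes S'$ and $S'\otimes S$ have both duals.

Fix $U$. By Lemma 2(ii) and (1), for every $Y$,
$$\mu_{Y,S}\otimes S'\ \text{ is monic},\qquad \mu_{Y\otimes S',S}\ \text{ is epic}.$$
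Let $N=\ker\mu_{Y,S}$. The first statement gives $N\cong N\otimes\mathbf 1_j\subset N\otimes S'\otimes S''=0$.

For simple $Y$, either $Y\otimes S=0$, or $Y\cong Y\otimes\mathbf 1_i\subset(Y\otimes S)\otimes S'$. In the first case $\mu_{Y,S}$ has zero target. In the second it is a direct summand of an epimorphism.

So all $\mu_{Y,S}$ are invertible, and by additivity so are all $\mu_{Y,W}$. As before, apply Lemma 2(i) and then reverse the product. ∎

## 3. Categories without a unit

For Theorem B we must produce both a unit and duals. (Units for semigroup categories that already have adjunctions are studied in [St].)

**Proposition 3.** *Let $\mathcal B\neq0$ be a transitive finite semisimple semigroup category. Then every $\mu^U_{Y,W}$ is invertible. If $\mathcal B$ is braided, there is an object $E$ with $E\otimes-\cong\mathrm{id}$.*

*Proof.* For a morphism $f$ put $\operatorname{rk}f=d(\operatorname{im}f)$. The rank of a composite is at most the rank of each factor.

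*Step 1: a formula for the rank.* As in §2, Lemma 1 applies to the additive function $W\mapsto d(\ker\mu^U_{Y,W})$. Hence $\operatorname{rk}\mu^U_{Y,W}=s(U,Y)d(W)$, with $s$ additive in both variables. Identity (1) gives $s(U,Y)d(W)\le s(U,Y\otimes W)$. A second use of Lemma 1 yields an additive function $\delta$ with
$$\operatorname{rk}\mu^U_{Y,W}=\delta(U)\,d(Y)\,d(W).\tag{4}$$
If $U\ne0$, then $\eta$ is monic because $U\otimes-$ is faithful. So (3) shows that $\delta(U)>0$.

*Step 2: $\delta$ is submultiplicative.* By (1) and (2), $\mu^{U\otimes V}_{Y,W\otimes W'}$ factors through
$$[V,\mu^U_{Y,W}\otimes W']\;\mu^V_{[U,Y]\otimes W,\,W'}.$$
By naturality, this factors through $\mu^V_{I,W'}$, where $I=\operatorname{im}\mu^U_{Y,W}$. Taking ranks and using (4) gives $\delta(U\otimes V)\le\delta(U)\delta(V)$.

*Step 3: invertibility.* Extend $\delta$ linearly. Then
$$d(U)\delta(R)=\delta([U]R)\le\delta(U)\delta(R),$$
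so $\delta\ge d$. Comparing (4) with the dimension of the source of $\mu$ gives
$$d([U,Y])\ge\delta(U)d(Y)\ge d(U)d(Y).\tag{5}$$
On the other hand, summing over simple $Y$ and $T$,
$$\sum_Yd(Y)\,d([U,Y])=\sum_{Y,T}d(Y)d(T)\dim\operatorname{Hom}(U\otimes T,Y)=d(U)\sum_Td(T)^2 .$$
So equality holds throughout (5). The source, image and target of $\mu^U_{Y,W}$ all have dimension $d(U)d(Y)d(W)$, and $\mu^U_{Y,W}$ is invertible.

*Step 4: the unit.* Let $c$ be a braiding. Fix $U\ne0$, put $P=[U,U]$, and define
$$u_Y=(\mu^U_{U,Y})^{-1}\eta_Y\colon Y\to P\otimes Y,\qquad v_Y=c_{P,Y}\,u_Y\colon Y\to Y\otimes P.$$
Then $u$ is a natural monomorphism. By (1) and (3), $u_{Y\otimes W}=u_Y\otimes W$. Naturality and the hexagon give
$$(Y\otimes u_W)\,c_{W,Y}=c_{P\otimes W,Y}\,u_{W\otimes Y}=(c_{P,Y}\otimes W)\,u_{Y\otimes W}\,c_{W,Y}.$$
Thus $Y\otimes u_W=v_Y\otimes W$.

Let $E=\ker(u_P-v_P)\subseteq P$. By exactness,
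$$E\otimes W=\ker(u_{P\otimes W}-P\otimes u_W).$$
This kernel contains the image of $u_W$, by naturality of $u$. Conversely, let $q\colon P\otimes W\to Q$ be the cokernel of $u_W$. Then
$$(P\otimes q)(u_{P\otimes W}-P\otimes u_W)=u_Q\,q .$$
Since $u_Q$ is monic, $E\otimes W\subseteq\ker q=\operatorname{im}u_W$. So $u_W$ is a natural isomorphism $W\cong E\otimes W$. ∎

## 4. What the surfaces provide

Nothing in this section uses self-duality.

**The pairing.** A pair of pants with its output capped is a cylinder with two inputs. So $\varepsilon(U\otimes V)$ is the nondegenerate pairing of $\mathcal A_\alpha$ with $\mathcal A_{\alpha^{-1}}$ from the proof of [BT, Theorem 3.1(c)]. Nondegeneracy gives a bijection $S\mapsto S^\dagger$ between their simple objects, with
$$\dim\varepsilon(S\otimes T)=\delta_{T,S^\dagger}.\tag{6}$$
The corresponding copairing is $\bigoplus_SS\boxtimes S^\dagger$. On $\mathcal A_1$ the braiding gives $S^{\dagger\dagger}=S$.

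Put $K_i=\mathbf 1_i^\dagger$. It lies in $\mathcal B_i$, because $\mathbf 1_i\otimes K_i\ne0$. By (6), $\varepsilon\cong\operatorname{Hom}(K,-)$. Therefore
$$\dim F(S^2)=\#\{i:K_i\cong\mathbf 1_i\}.\tag{7}$$

**The twist.** For $\gamma\in\pi$, $U\in\mathcal A_\alpha$ and $V\in\mathcal A_{\alpha^{-1}}$,
$$\varepsilon\,\varphi(\gamma)=\varepsilon,\qquad\varepsilon(\theta_U\otimes V)=\varepsilon(U\otimes\theta_V).\tag{8}$$
For the first equality, a disc with a cylinder attached is a rescaled disc, and two maps from a disc to $K(\pi,1)$ with equal boundary values are homotopic relative to the boundary. So the two 1-morphisms of $\mathcal S_X$ coincide.

The two sides of the second equality have the same target, by the first. They are induced by the Dehn twists at the two ends of an annulus, which are isotopic. For $\alpha=1$ this is [T, Corollary 3.7]. It gives the equality of scalars $\theta_S=\theta_{S^\dagger}$ for simple $S\in\mathcal A_1$.

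**Cutting.** Let $\Sigma$ be a constantly mapped surface without outputs. Label its inputs by objects of $\mathcal A_1$, and call the resulting vector space $V(\Sigma)$. Let $a_1,\dots,a_m$ be disjoint oriented simple closed curves. Present $\Sigma$ as $m$ copairing cylinders with cores $a_j$, followed by the cut surface $\Sigma'$. This gives
$$V(\Sigma)\cong\bigoplus_{S_1,\dots,S_m}V(\Sigma';S_1,S_1^\dagger,\dots,S_m,S_m^\dagger),\tag{9}$$
where $S_j$ labels the side to the left of $a_j$.

Let $p_S(a)$ be the projector onto the summands in which the curve $a$ has label $S$. It depends only on the oriented isotopy class of $a$. Indeed, two presentations differ by a diffeomorphism that can be isotoped to be the identity on the cylinder around $a$. It then comes from the cut surface, so it acts by a natural transformation and commutes with the projections of the copairing. Consequently, for every mapping class $h$,
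$$F(h)\,p_S(a)\,F(h)^{-1}=p_S(h(a)).\tag{10}$$
By the definition of $\theta$, the Dehn twist $t_a$ acts as $\sum_S\theta_S\,p_S(a)$.

## 5. Proof of Theorem A

### Part 1: rigidity

Suppose $K_i\otimes K_i$ has a simple summand $T$. Then $\varepsilon(K_i\otimes K_i\otimes T^\dagger)\neq0$, so (6) gives
$$\mathbf 1_i=K_i^\dagger\subset K_i\otimes T^\dagger.$$
Let $S\in\mathcal A$ be simple with $\mathbf 1_i\otimes S\cong S$. Since $\varepsilon(S\otimes S^\dagger)\neq0$ and $S\otimes S^\dagger\in\mathcal B_i$, we have $K_i\subset S\otimes S^\dagger$. Hence
$$\mathbf 1_i\subset S\otimes S^\dagger\otimes T^\dagger .$$
By Theorem C(1), $\mathcal B_i$ is a fusion category. If $K_i\otimes K_i\ne0$ for all $i$, then Theorem C(2) shows that $\mathcal A$ is rigid.

If $\mathcal A$ is rigid, so is each $\mathcal B_i$. Whenever $\mathcal B_i$ is rigid, (6) and $\varepsilon\cong\operatorname{Hom}(K,-)$ give
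$$S^\dagger\cong S^*\otimes K_i\qquad(S\in\mathcal B_i\text{ simple}).\tag{11}$$
Taking $S=K_i$ shows that $K_i$ is invertible in $\mathcal B_i$. So rigidity of $\mathcal A$ makes $K$ invertible. Finally, if $K$ is invertible, then $K_i\otimes K_i\cong K\otimes K_i\neq0$.

### Part 2: nondegeneracy

For normalised modular functors this is classical [BK, §5.5]. The following argument needs no normalisation.

Let $T\in\mathcal B_i$ be simple and transparent, meaning that its double braiding with every object is the identity. Let $\Sigma$ be $\mathbb R^2/\mathbb Z^2$ with small holes at $(\frac14,\frac14)$ and $(\frac34,\frac34)$, labelled $T$ and $T^*$. Consider the curves
$$a=\{y=0\},\quad a'=\{y=\tfrac12\},\quad b=\{x=0\},\quad b'=\{x=\tfrac12\},$$
with $a$ and $a'$ oriented by increasing $x$. Cutting along $a$ and $a'$, with labels $S$ and $S'$, gives
$$V(\Sigma)\cong\bigoplus_{S,S'}\varepsilon(T\otimes S\otimes S'^\dagger)\otimes\varepsilon(T^*\otimes S'\otimes S^\dagger).$$
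The summand $(S,S')$ is nonzero exactly when $S'\subset T\otimes S$ and $S\subset T^*\otimes S'$. In particular the summand $(\mathbf 1_i,T)$ is nonzero.

Transparency and the balancing axiom give $\theta_{S'}=\theta_T\theta_S$ on every nonzero summand. So $t_{a'}t_a^{-1}$ acts as the scalar $\theta_T$.

Each of the pairs $(a,a')$ and $(b,b')$ cuts $\Sigma$ into two pairs of pants, each containing one hole. So some mapping class carries the first pair to the second. Hence $\beta=t_{b'}t_b^{-1}$ also acts as a scalar.

One of $\beta^{\pm1}$ moves the strip $0<x<\frac12$ once upwards around the torus. The image of $a$ then lifts to a curve at height $1$ over this strip and at height $0$ over the other strip. The holes in the two strips are at heights $\frac14+\mathbb Z$ and $\frac34+\mathbb Z$ respectively. So both parts of the curve can be moved to height $\frac12$ without meeting a hole. The image of $a$ is therefore isotopic to $a'$ as an oriented curve.

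By (10), $p_S(a)=p_S(a')$ for all $S$. Every nonzero summand thus has $S=S'$, and so $T\cong\mathbf 1_i$.

### Part 3: necessity

The inequality follows from (7). Suppose $\mathcal A$ is tortile. Each $\mathcal B_i$ is braided and has duals on one side, so it is rigid. By (11), $K_i$ is invertible, and Part 2 applies.

For simple $S\in\mathcal B_i$ we have $\theta_{S^*}=\theta_S=\theta_{S^\dagger}$. By (11), $\theta_{U\otimes K_i}=\theta_U$ as scalars for every simple $U\in\mathcal B_i$. Taking $U=\mathbf 1_i$ gives $\theta_{K_i}=1$. The balancing axiom now says that $K_i$ is transparent. By Part 2, $K_i\cong\mathbf 1_i$ for all $i$, and $\dim F(S^2)=r$.

### Part 3: sufficiency

Suppose $\dim F(S^2)=r$. Then $K\cong\mathbf 1$ by (7), so $\mathcal A$ is rigid by Part 1. Choose duals $U^*$, with coevaluations $b_U\colon\mathbf 1\to U^*\otimes U$ and evaluations $d_U\colon U\otimes U^*\to\mathbf 1$.

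The functor $\varphi(\gamma)$ is monoidal, so $\varphi(\gamma)(U^*)$ is a dual of $\varphi(\gamma)U$. Uniqueness of duals gives natural isomorphisms
$$c_{\gamma,U}\colon(\varphi(\gamma)U)^*\to\varphi(\gamma)(U^*)$$
compatible with $b$ and $d$. These are axioms (1) and (3) of [BT, Definition A.6]. The remaining axiom is
$$\theta_{\varphi(\alpha)(U^*)}\,c_{\alpha,U}=(\theta_U)^*\qquad(U\in\mathcal A_\alpha).$$
A morphism $g$ out of a dual $V^*$ is determined by $(g\otimes V)b_V$. Also $\theta$ commutes with $\varphi$. So the axiom is equivalent to
$$\varphi(\alpha)\big((\theta_{U^*}\otimes U)\,b_U\big)=(U^*\otimes\theta_U)\,b_U .$$
By (8), the two sides have the same image under $\varepsilon$. Since $\varepsilon\cong\operatorname{Hom}(\mathbf 1,-)$ is injective on morphisms out of $\mathbf 1$, they are equal. This completes case (a) and proves the twist axiom in case (b).

In case (b), the axioms for the action [BT, Definition A.7] give
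$$\rho(g^{-1})U^*\otimes\rho(g)U=U^*\otimes U,\qquad\rho(g)U\otimes\rho(g^{-1})U^*=U\otimes U^*.$$
The same maps $b_U,d_U$ therefore exhibit $\rho(g^{-1})U^*$ as a dual of $\rho(g)U$: the two zigzags are $\rho(g)$ and $\rho(g^{-1})$ applied to those of $U$. With these dualities, the transpose of $\rho(g)f$ is $\rho(g^{-1})f^*$. Uniqueness of duals gives natural isomorphisms $(\rho(g)U)^*\to\rho(g^{-1})U^*$ compatible with $b$ and $d$. This is what [BT, Definition A.8] requires. ∎

## 6. Proof of Theorem B

### Part 1

For $S\in\mathcal A_\alpha$, the crossed braiding gives $W\otimes S\cong S\otimes\varphi(\alpha^{-1})W$. So the preorder $\le$ can be defined using products on either side.

The simple objects $\ge\Gamma$ therefore span a two-sided tensor ideal, and so do those strictly above $\Gamma$. The quotient of these ideals is $(\mathcal A_\Gamma,\circ)$. It is thus a graded semigroup category. Its neutral component $\mathcal B$ is braided, and $W\circ U\cong U\circ W$ naturally for $W\in\mathcal B$ and $U\in\mathcal A_\Gamma$.

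Suppose $\circ$ is not zero, say $T\subset S\otimes S'$ with $S,S',T\in\Gamma$. We claim:
$$\text{for all }U,V\in\Gamma\text{ there is }W\in\Gamma\text{ with }V\subset U\circ W.\tag{12}$$
Choose $W_1,W_2$ with $S\subset U\otimes W_1$ and $V\subset T\otimes W_2$. Then $V\subset U\otimes W$ for some simple $W\subset W_1\otimes S'\otimes W_2$. Since $S'\le W\le V$, we have $W\in\Gamma$. This proves (12).

If $U$ and $V$ have the same degree, then $W\in\mathcal B$. So $\mathcal B$ is nonzero and transitive. Proposition 3 gives $E\in\mathcal B$ with $E\circ-\cong\mathrm{id}_{\mathcal B}$. The object $E$ is simple, because $E\circ Y$ is simple for simple $Y\in\mathcal B$ and $\mathcal B$ has no zero divisors.

Let $L=E\circ-$ on all of $\mathcal A_\Gamma$, so that $L^2\cong L$. For $U\in\Gamma$, (12) gives $W\in\mathcal B$ with
$$U\subset W\circ U\cong L(W\circ U)\cong W\circ L(U).$$
Thus $L$ kills no simple object, and every simple object is a summand of some $L(V)$. Since $L$ preserves the length of $L(V)$, it sends simple objects to simple objects. It induces a surjective idempotent map $\Gamma\to\Gamma$, which must be the identity.

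So $E\circ-$ and $-\circ E$ are equivalences and $E\circ E\cong E$. This means that $E$ is a unit object [EGNO, Definition 2.1.1]. By (12) with $V=E$ and Theorem C(2), $\mathcal A_\Gamma$ is rigid.

### Part 2

Consider the connected trivalent graph dual to the pants decomposition. A summand of (9) assigns a simple object $\ell(a)\in\mathcal A_1$ to each half-edge $a$, with $\ell(\bar a)=\ell(a)^\dagger$ for the opposite half-edge $\bar a$.

Suppose the summand is nonzero. At a vertex with half-edges $a,b,c$ we have $\varepsilon(\ell(a)\otimes\ell(b)\otimes\ell(c))\neq0$. So $\ell(\bar b)\subset\ell(a)\otimes\ell(c)$. Thus
$$\ell(a)\le\ell(\bar b)\tag{13}$$
for every ordered pair $(a,b)$ of distinct half-edges at a vertex.

Let $n(S)$ be the number of simple $T\in\mathcal A_1$ with $T\le S$. Apply $n$ to (13) and sum over all such pairs at all vertices. Both sides sum to $2\sum_an(\ell(a))$. Hence the two sides of each inequality (13) lie in the same cell.

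It follows that at each vertex the six labels $\ell(a),\ell(b),\ell(c),\ell(\bar a),\ell(\bar b),\ell(\bar c)$ lie in one cell. By connectedness, all labels lie in one cell. Its truncated product is nonzero because $\ell(\bar b)\subset\ell(a)\otimes\ell(c)$, so Part 1 applies. ∎

## 7. A semisimple modular functor that is not rigid

Here we use the customary formulation of a modular functor by gluing isomorphisms, without normalising the sphere. There is a finite label set $I$ with an involution $\dagger$, and a symmetric monoidal functor $V$ from labelled surfaces and mapping classes to vector spaces. It satisfies $\dim V(\text{annulus};i,j)=\delta_{j,i^\dagger}$. It has natural isomorphisms (9) that do not depend on the order or orientation of the cuts. We do not strictify the example to the model of [BT], and nothing above depends on it.

**Proposition 4.** *If $\operatorname{char}k\neq3$, there is such a modular functor with eight labels whose category has a simple unit and satisfies $K\otimes K=0$. In particular the category is not rigid.*

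*Proof.* Let $\omega$ be a primitive cube root of unity. Put $I=\{\pm1\}\times\{0,1,2,\infty\}$, and let $\dagger$ change the sign. Put $\theta_{(s,m)}=\omega^m$ for $m\neq\infty$, and $\theta_{(s,\infty)}=1$. Let $o=(1,\infty)$.

For connected $\Sigma$, let $\bar\Sigma$ be obtained by capping all boundary circles labelled $o$. Set $V(\Sigma)=0$ except in three cases.

* If $\bar\Sigma$ is a disc labelled $o^\dagger$, then $V(\Sigma)=k$.
* Suppose $\bar\Sigma$ is an annulus labelled $(i,i^\dagger)$. Let $a$ be the end labelled $i$, with its boundary orientation. Then $V(\Sigma)$ is the line spanned by the classes of arcs $x$ from the base point of $a$ to the other base point, with the relation $[x+a]=\theta_i[x]$.
* If $\bar\Sigma$ is a closed torus, then $V(\Sigma)$ is the vector space with basis $H_1(\bar\Sigma;\mathbb F_3)\setminus\{0\}$.

Mapping classes act through $\bar\Sigma$. We extend $V$ to disconnected surfaces by tensor products.

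*Separating cuts.* In a nonzero term of (9), at least one side has a new label different from $o$. If that label is $o^\dagger$, this side caps to a disc and the other side caps to $\bar\Sigma$. We then glue by the identity. Otherwise both sides cap to annuli, and we glue by concatenating arcs.

Conversely, suppose $V(\Sigma)\ne0$. A separating curve in $\bar\Sigma$ either bounds a unique disc or is the core of an annulus $\bar\Sigma$. So exactly one term is nonzero, and the gluing map is an isomorphism.

*Nonseparating cuts.* Both sides of (9) vanish unless $\bar\Sigma$ is a closed torus. In that case each $i\in I$ contributes a line. Close the arc $x$ to a loop, and send its class to
$$w_{(s,m)}=\sum_{j\in\mathbb F_3}\omega^{-jm}\,[s(x+ja)]\quad(m\ne\infty).$$
For $i=(s,\infty)$, send $1\in k$ to $w_{(s,\infty)}=[sa]$.

These eight vectors form a basis. Replacing $x$ by $x+a$ multiplies $w_i$ by $\theta_i$. Using the other end replaces $(i,a,x)$ by $(i^\dagger,-a,-x)$ and gives the same vector. So the gluing map is a well-defined natural isomorphism.

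Capping commutes with the other operations, and concatenation is associative. The vector $w_i$ depends only on the homology classes of $a$ and $x$, so it does not matter which of several parallel cuts is glued last. Hence the gluing maps are independent of their order.

The multiplicity of $l$ in $i\otimes j$ is $\dim V(\text{pants};i,j,l^\dagger)$. Thus $\mathbf 1=o$, $K=o^\dagger$ and $K\otimes K=0$. A fusion category has no zero divisors, so this category is not rigid. ∎
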